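# Regular categories and oligomorphic monoids: a short proof by generic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snowden described finitely-powered regular categories in terms of pro-oligomorphic monoids. He deduced that Knop's tensor categories arise from the Harman–Snowden construction. We give a short, direct proof of both theorems, with no countability hypothesis. It uses only elementary facts about regular categories and pro-objects.

## 1. The theorems

Throughout, $\mathcal E$ is a small regular category in which every object has finitely many subobjects. A *surjection* is a regular epimorphism. The category is *exact* if every equivalence relation is a kernel pair.

Let $\Lambda$ be the set of subobjects of the final object $\mathbf 1$. The *type* of $X$ is the image of $X\to\mathbf 1$, and $X$ is *principal* if its type is $\mathbf 1$. Let $\mathcal E^s_\lambda$ be the category of objects of type $\lambda$ and surjections. The definitions below follow [S1].

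### 1.1. The embedding theorem

Let $M$ be a category with object set $\Lambda$, let $G$ be its groupoid of isomorphisms, and put $G_\lambda=\operatorname{Aut}(\lambda)$. An *$M$-set* is a functor $Z\colon M\to\mathbf{Set}$. Its elements are those of $\coprod_\lambda Z_\lambda$, and products are formed for each $\lambda$ separately. If $|\Lambda|=1$, then $M$ is a monoid and $G$ is its group of units. The reader may keep this case in mind.

A topological group is *pro-oligomorphic* if it is Hausdorff, its open subgroups form a basis at the identity, and any two open subgroups have finitely many double cosets. An action is *smooth* if its stabilizers are open. A transitive smooth set $Z$ is *simply connected* if every finite-to-one equivariant map from a transitive smooth set to $Z$ is bijective.

The category $M$, together with a class of $M$-sets called *smooth*, is *pro-oligomorphic* if:

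- the class is closed under subquotients, unions and finite products, and separates parallel morphisms of $M$;
- each $G_\lambda$ is pro-oligomorphic in the topology generated by the stabilizers of elements of smooth $M$-sets;
- finitely generated smooth $M$-sets have finitely many $G$-orbits.

A smooth $M$-set $Z$ is *monogenic* if $Z=Mz$ for some $z$. For our $M$, these generators will form a single $G$-orbit $Z^{\rm gen}$. Such a $Z$ is *simply connected* if every surjection $Z'\to Z$ of monogenic smooth $M$-sets that is finite-to-one on $(Z')^{\rm gen}$ is bijective.

**Theorem A.** *There is a pro-oligomorphic category $M$ with object set $\Lambda$ and the following properties.*

*(a) There is a fully faithful functor $A$ from $\mathcal E$ to $M$-sets. Each $A(X)$ is smooth, monogenic and simply connected. If $\mathcal E$ is exact, these properties characterize the essential image.*

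*(b) For each $\lambda$ there is a fully faithful functor $B$ from $\mathcal E^s_\lambda$ to $G_\lambda$-sets. Each $B(X)$ is smooth, transitive and simply connected. If $\mathcal E$ is exact, these properties characterize the essential image.*

*(c) As a $G$-set, $A(X)=\coprod_{Y\subset X}B(Y)$.*

### 1.2. The comparison of tensor categories

Let $k$ be a commutative ring. A *degree function* $\nu$ assigns an element of $k$ to each surjection of principal objects. It is $1$ on isomorphisms, multiplicative, and invariant under base change along any map of principal objects.

Knop's category $\mathbb T^0(\mathcal E;\nu)$ has an object $[X]$ for each principal $X$. The principal relations $R\subset Y\times X$ form a basis of $\operatorname{Hom}([X],[Y])$. For $S\subset Z\times Y$, let $S\circ R$ be the image of $S\times_YR$ in $Z\times X$. Composition is
$$[S][R]=\nu(S\times_YR\to S\circ R)\,[S\circ R],$$
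read as $0$ if $S\circ R$ is not principal. The tensor product is the cartesian product of objects and of relations. The additive Karoubi envelope is denoted $\mathbb T(\mathcal E;\nu)$.

Let $\mathcal C$ be the category of $G_{\mathbf 1}$-sets with finitely many orbits, each isomorphic to some $B(X)$ with $X$ principal. It will be closed under products and fibre products. A *measure* $\mu$ assigns an element of $k$ to each map of transitive objects of $\mathcal C$. It is $1$ on isomorphisms and multiplicative. It is also *additive*: for maps $T\to U\leftarrow U'$ of transitive objects,
$$\mu(T\to U)=\sum_O\mu(O\to U'),$$
where $O$ runs over the orbits of $T\times_UU'$.

Let $F(T)$ be the module of invariant functions $T\to k$. For a map $f$ in $\mathcal C$, define $f_*$ on indicator functions of orbits by $f_*1_O=\mu(O\to fO)\,1_{fO}$. The Harman–Snowden category $\operatorname{Perm}(\mathcal C;\mu)$ has objects $\mathrm{Vec}_T$ for $T\in\mathcal C$, with
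$$\operatorname{Hom}(\mathrm{Vec}_T,\mathrm{Vec}_U)=F(U\times T),\qquad \psi\circ\varphi=(p_{13})_*(p_{12}^*\psi\cdot p_{23}^*\varphi).$$
Direct sum is disjoint union. The tensor product is the cartesian product on objects and the Kronecker product on morphisms.

In both categories, the identities and the associativity, unit and symmetry constraints are given by the graphs of the canonical isomorphisms.

**Theorem B.** *Every degree function $\nu$ determines a measure $\mu$ on $\mathcal C$ and an equivalence of tensor categories*
$$\mathbb T(\mathcal E;\nu)\simeq\operatorname{Perm}(\mathcal C;\mu)^{\rm kar},\qquad [X]\mapsto \mathrm{Vec}_{A(X)_{\mathbf 1}}.$$

### 1.3. Previous work and what is new

The two tensor categories are due to Knop [K1] and Harman–Snowden [HS1]. Theorems A and B are Snowden's Theorems 1.1 and 1.3 in [S1], stated in the precise and more general forms of §§4–7 there. Recent papers that use them [FM, S2] refer to [S1], and I know of no other proof.

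Snowden obtains the group from the theory of pre-Galois categories and Fraïssé limits [HS2]. He classifies the transitive smooth $G$-sets and the $M$-subsets of $A(X)$, and then describes the monogenic $M$-sets. From this he computes the induction functor, and he obtains fullness of $A$ by counting. His measure is defined by a Möbius sum. Its additivity is checked by rearranging such sums, and its multiplicativity is quoted from [K1, Lemma 8.4]. Part (a) is proved for countably many isomorphism classes, with a remark indicating how to remove that hypothesis.

What is new here is the proof. It assumes none of those results.

1. One tower constructs $M$ and $G$ together, in every cardinality.
2. Fullness of $A$ and the induction formula each follow directly from one generic point. Simple connectedness of $B(X)$ follows from the pigeonhole principle. None of these steps needs a classification, exactness, or the exact completion.
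3. The measure axioms and the tensor equivalence all follow from one push-forward operator. No Möbius function is used.

Several ideas are borrowed, although we prove everything we need from them. Lemma 1 and the iterated fibre products in §2 follow Barr's proof of his embedding theorem [B]. The back-and-forth argument is Fraïssé's, in projective form (cf. [IS]). Lemma 5 condenses the argument with relations in [S1, §4.3]. Equation (6) is an analogue for functions of an identity of Knop [K2, §4]. The principle that push-forwards with base change encode measures appears in [HS1, §9].

## 2. Generic points

We use the following standard facts about pro-objects (see [KS, Chapter 6], in dual form).

- $\operatorname{Pro}(\mathcal E)$ is locally small and complete, and $\mathcal E$ is a full subcategory closed under finite limits.
- For $X\in\mathcal E$, the functor $\operatorname{Hom}(-,X)$ turns cofiltered limits into filtered colimits.
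- Every object, and every diagram $P\to Z\leftarrow Y$, is a cofiltered limit of objects, respectively such diagrams, in $\mathcal E$.

For $a\colon P\to X$ with $X\in\mathcal E$, let $\operatorname{im}a$ be the least subobject of $X$ in $\mathcal E$ through which $a$ factors. It exists because the subobjects through which $a$ factors are finite in number and closed under intersection. For $f\colon X\to Y$ in $\mathcal E$, the map $fa$ factors through $W\subset Y$ if and only if $a$ factors through $f^{-1}W$. Hence
$$\operatorname{im}(fa)=f(\operatorname{im}a).\tag{1}$$

Call $p\colon Q\to P$ *surjective* if $\operatorname{im}(ap)=\operatorname{im}a$ for all such $a$. When $P\in\mathcal E$, this means $\operatorname{im}p=P$ by (1), so it extends the notion in $\mathcal E$.

**Lemma 1.** *Surjections of pro-objects are stable under composition, cofiltered limits and base change. The fibre product of any family of surjections $Q_j\to P$ surjects onto $P$ and onto each $Q_j$.*

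*Proof.* Composition is clear. Let $p=\lim p_i$ with each $p_i\colon Q_i\to P_i$ surjective, and suppose that $ap$ factors through $W$. At some stage $i$, the map $a$ is represented by a map $a_i$ such that $a_ip_i$ factors through $W$. Then $a_i$ factors through $W$, and so does $a$.

For base change, let $P\to Z\leftarrow Y$ have $Y\to Z$ surjective, and write it as a cofiltered limit of diagrams $P_i\to Z_i\leftarrow Y_i$ in $\mathcal E$. Replace $P_i,Z_i,Y_i$ by the images of $P,Z,Y$ in them. The limits do not change, since each new limit maps to the old one by a monomorphism with a section. Now $Y_i\to Z_i$ is surjective by (1). So $P\times_ZY\to P$ is the limit of the surjections $P_i\times_{Z_i}Y_i\to P_i$.

Finally, the fibre product of the $Q_j$ is a cofiltered limit of finite fibre products, so it surjects onto $P$. Its projection to $Q_j$ is a base change of the fibre product of the remaining maps. ∎

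**Proposition 2.** *There are pro-objects $\Omega_\lambda$, for $\lambda\in\Lambda$, such that for every $X$ of type $\lambda$:*

*(i) there is a surjection $x\colon\Omega_\lambda\to X$;*

*(ii) for any such $x$, every map $a\colon\Omega_\kappa\to X$ equals $xh$ for some $h\colon\Omega_\kappa\to\Omega_\lambda$;*

*(iii) if $a$ is surjective, then $\kappa=\lambda$ and $h$ can be chosen invertible.*

*Proof.* Write the set of objects of $\mathcal E$ as an increasing union of sets $\mathcal E_n$, $n\ge0$. Any choice will do, including the constant one.

We build towers $(P_n^\lambda)_{n\geq 0}$ simultaneously, starting from $P_0^\lambda=\lambda$. Consider all diagrams
$$P_n^\lambda\xrightarrow{u}Z\xleftarrow{v}Y$$
with $v$ surjective and $Y,Z\in\mathcal E_n\cup\{P_i^\kappa: i\le n,\ \kappa\in\Lambda\}$. Let $t\colon P_{n+1}^\lambda\to P_n^\lambda$ be the fibre product of all the maps $P_n^\lambda\times_ZY\to P_n^\lambda$. By Lemma 1, $t$ is surjective and has the following lifting property.

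> **(L)** For each such $(u,v)$ there is $w\colon P_{n+1}^\lambda\to Y$ with $vw=ut$, and $w$ is surjective if $u$ is.

Put $\Omega_\lambda=\lim_nP_n^\lambda$. It surjects onto each $P_n^\lambda$.

(i) Apply (L) to $P_n^\lambda\to\lambda\leftarrow X$ for large $n$.

(ii) Write $P_n=P_n^\lambda$ and $Q_n=P_n^\kappa$. Choose $n$ so large that $X\in\mathcal E_n$ and that $x,a$ come from maps $x_n\colon P_n\to X$ and $a_n\colon Q_n\to X$. The map $x_n$ is surjective, so (L) gives $h_n\colon Q_{n+1}\to P_n$ with $x_nh_n=a_nt$. Given $h_i\colon Q_{i+1}\to P_i$, apply (L) to $(u,v)=(h_i,t)$. This gives $h_{i+1}$ with $th_{i+1}=h_it$. Take $h=\lim h_i$.

(iii) Both $\kappa$ and $\lambda$ equal the image of $\Omega_\kappa\to\mathbf 1$, so $Q_i=P_i$. Start with $h_n$ as in (ii); it is now surjective. This time apply (L) to $(u,v)=(t,h_i)$. We obtain surjections $h_{i+1}\colon P_{i+2}\to P_{i+1}$ with $h_ih_{i+1}=t^2$. Then
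$$t^2h_{i+2}=h_ih_{i+1}h_{i+2}=h_it^2.$$
So the sequences $h_n,h_{n+2},\dots$ and $h_{n+1},h_{n+3},\dots$ define endomorphisms $h$ and $h'$ of $\Omega_\lambda$. They are mutually inverse because $h_ih_{i+1}=t^2$, and $xh=a$. ∎

Define $M$ and $A$ by
$$\operatorname{Hom}_M(\lambda,\kappa)=\operatorname{Hom}(\Omega_\kappa,\Omega_\lambda),\qquad A(X)_\lambda=\operatorname{Hom}(\Omega_\lambda,X),$$
with $M$ acting by precomposition. The functor $A$ preserves finite limits. Distinct $\Omega_\lambda$ have distinct images in $\mathbf 1$, so $G$ is the disjoint union of the groups $G_\lambda$.

Call the elements of $A(X)$ the *points* of $X$. Call the surjective ones *generic*, and let $B(X)$ be the set of generic points. Proposition 2 says that $B(X)$ is nonempty and that, for every point $a$,
$$Ma=A(\operatorname{im}a),\qquad Ga=B(\operatorname{im}a).\tag{2}$$
By (1) and (2),
$$\text{a surjection }Y\to X\text{ maps }B(Y)\text{ onto }B(X)\text{ and }A(Y)\text{ onto }A(X).\tag{3}$$
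The towers play no further role.

## 3. Proof of Theorem A

Sorting points by their images proves (c). In particular, $A(X)$ has finitely many $G$-orbits.

### 3.1. Smooth sets

Call an $M$-set $Z$ *smooth* if it is a union of images of $M$-maps $A(X)\to Z$. By (2), each $Mz\subset Z$ is then itself such an image. So the class is closed under subobjects, as well as under quotients and unions. It is closed under finite products because $A$ preserves them. It separates morphisms because a map to $\Omega_\lambda$ is determined by its composites with all maps $\Omega_\lambda\to X$. By (c), its finitely generated members have finitely many $G$-orbits.

The stabilizers in $G_\lambda$ of points satisfy $G_x\cap G_y=G_{(x,y)}$. They therefore form a basis at the identity, and their intersection is trivial. The double cosets $G_x\backslash G_\lambda/G_y$ correspond to the orbits on $Gx\times Gy\subset A(X\times Y)$, which are finite in number.

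Thus $M$ is pro-oligomorphic. Moreover, every transitive smooth $G_\lambda$-set is a quotient of some $B(Y)$. By (2), $A(X)$ is monogenic and $B(X)$ is transitive.

### 3.2. Full faithfulness

Fix $x\in B(X)$. If $fx=gx$, then $x$ factors through the equalizer of $f$ and $g$, so $f=g$. Thus $A$ and $B$ are faithful.

Let $\varphi\colon A(X)\to A(Y)$ be an $M$-map, and put $W=\operatorname{im}(x,\varphi x)\subset X\times Y$. By (2),
$$A(W)=M\cdot(x,\varphi x),$$
which is the graph of $\varphi$. The projection $W\to X$ is surjective by (1). It is injective on points, hence monic because $A$ is faithful. So it is invertible, and $W$ is the graph of a morphism inducing $\varphi$. Thus $A$ is full.

**Lemma 3 (extension).** *If $Z$ is a smooth $M$-set, every $G$-map $\varphi\colon B(X)\to Z$ extends uniquely to an $M$-map $A(X)\to Z$.*

*Proof.* Uniqueness follows from (2). Write $\varphi(x)=\psi(b)$ for an $M$-map $\psi\colon A(T)\to Z$, and put $Y=\operatorname{im}(x,b)\subset X\times T$. The projection $f\colon Y\to X$ is surjective. Let $\pi$ be the composite $A(Y)\to A(T)\to Z$. Then $\pi=\varphi f$ on $B(Y)$, since this holds at $(x,b)$.

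A generic point $(y,y')$ of $Y\times_XY$ has $y,y'\in B(Y)$ by (3), so $\pi y=\pi y'$. By (2), this equation then holds at every point of $Y\times_XY$. Hence $\pi$ factors through the surjection $A(Y)\to A(X)$, and the resulting map extends $\varphi$. ∎

In particular, a $G$-map $B(X)\to B(Y)$ extends to an $M$-map $A(X)\to A(Y)$. It is therefore induced by a morphism $X\to Y$, which is surjective by (1). Thus $B$ is full.

### 3.3. The image of $B$

**Lemma 4 (descent).** *Let $f\colon Y\to X$ be surjective and let $\pi\colon B(Y)\to Z$ be a $G$-map. If $\pi y=\pi y'$ for one generic point $(y,y')$ of $Y\times_XY$, then $\pi$ factors through $B(f)$.*

*Proof.* By transitivity, the equation holds at all generic points of $Y\times_XY$. Let $y_1,y_2\in B(Y)$ satisfy $fy_1=fy_2$, and put $W=\operatorname{im}(y_1,y_2)$. By (3), we can lift $(y_1,y_2)$ to a generic point $(y_1,y_2,y_3)$ of $W\times_XY$. The two projections $W\times_XY\to Y\times_XY$ are base changes of the two surjections $W\to Y$. So $(y_1,y_3)$ and $(y_2,y_3)$ are generic, and $\pi y_1=\pi y_3=\pi y_2$. ∎

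*Each $B(X)$ is simply connected.* Let $p\colon Z\to B(X)$ have fibres of finite size $n$, with $Z$ transitive and smooth. Choose a $G$-map $\pi\colon B(Y)\to Z$. By fullness, $p\pi=B(f)$ for a surjection $f\colon Y\to X$.

Take a generic point $(y_0,\dots,y_n)$ of $Y\times_X\cdots\times_XY$. The $n+1$ elements $\pi y_i$ lie in one fibre of $p$, so $\pi y_i=\pi y_j$ for some $i\ne j$. By (3), $(y_i,y_j)$ is generic in $Y\times_XY$. Lemma 4 gives $\pi=s\circ B(f)$ for some $s\colon B(X)\to Z$. Then $s$ is onto and $ps=\mathrm{id}$, so $p$ is bijective.

The converse follows from the next lemma, whose proof contains our only use of exactness.

**Lemma 5.** *If $\mathcal E$ is exact, every transitive smooth $G_\lambda$-set $Z$ admits a finite-to-one $G$-map $\pi\colon B(Y)\to Z$.*

*Proof.* Choose any $\pi\colon B(Y)\to Z$. Quotients of $Y$ are determined by their kernel pairs, so they are finite in number. Replacing $Y$ by a quotient, we may assume that $\pi$ factors through $B(f)$ only when $f$ is invertible.

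Call $W\subset Y\times Y$ *good* if one, and hence every, generic point $(y,y')$ of $W$ satisfies $y,y'\in B(Y)$ and $\pi y=\pi y'$. A good relation surjects onto both factors, and its transpose $W^t$ is good. If $W$ and $W'$ are good, then so is $W\circ W'$. Indeed, by (3), a generic point of $W\times_YW'$ projects to generic points of $W$, $W'$ and $W\circ W'$.

For good $W$, the relation $S=W^t\circ W$ is reflexive and symmetric. Its powers increase, so they stabilize at a good equivalence relation containing $S$. By exactness, this is the kernel pair of a surjection $f$. By Lemma 4, $\pi$ factors through $B(f)$. Hence $f$ is invertible and $S$ is the diagonal.

Consequently, if $(y,y')$ and $(y,y'')$ are points of a good $W$, then $y'=y''$. For fixed $y\in B(Y)$, the map $y'\mapsto\operatorname{im}(y,y')$ therefore embeds the fibre $\pi^{-1}(\pi y)$ in the finite set of good relations. ∎

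If $Z$ is simply connected, this $\pi$ is bijective. This proves (b).

### 3.4. The image of $A$

Let $Z$ be a monogenic smooth $M$-set, and choose a surjection $\pi\colon A(X)\to Z$. Shrinking $X$, we may assume that no $A(Y)$ with $Y\subsetneq X$ maps onto $Z$. Since $M\pi(a)=\pi(A(\operatorname{im}a))$, the generators of $Z$ are exactly the elements of $\pi(B(X))$. They thus form one orbit $Z^{\rm gen}$, as promised. In particular, $A(X)^{\rm gen}=B(X)$.

Let $p\colon Z'\to A(X)$ be a surjection of monogenic smooth $M$-sets that is finite-to-one on $(Z')^{\rm gen}$. By (b), the map $(Z')^{\rm gen}\to B(X)$ is bijective. By Lemma 3, its inverse extends to $s\colon A(X)\to Z'$, and $ps=\mathrm{id}$ by uniqueness. The image of $s$ contains a generator, so $s$ is onto and $p$ is bijective. Thus $A(X)$ is simply connected.

Conversely, let $\mathcal E$ be exact and let $Z$ be simply connected. Lemma 5 gives a finite-to-one map $B(Y)\to Z^{\rm gen}$. Its extension $A(Y)\to Z$ is onto, hence bijective by simple connectedness. This proves (a) and completes the proof of Theorem A. ∎

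## 4. Proof of Theorem B

Write $A_1(X)=A(X)_{\mathbf 1}$. Its orbits are the sets $B(W)$ with $W\subset X$ principal, and it is empty if $X$ is not principal. Since $B(X)\times B(Y)\subset A_1(X\times Y)$ for principal $X$ and $Y$, the category $\mathcal C$ is closed under products and fibre products.

Abbreviate $F(A_1(X))$ to $F(X)$. For $W\subset X$, let $e_W\in F(X)$ be the indicator function of $A_1(W)$. For principal $W$, let $\delta_W$ be the indicator function of $B(W)$. The $\delta_W$ form a basis of $F(X)$. Since $e_W$ is the sum of the $\delta_V$ over principal $V\subset W$, the $e_W$ with $W$ principal also form a basis. The other $e_W$ are zero.

### 4.1. The push-forward

For any $f\colon Y\to X$ in $\mathcal E$, define a linear map $f_!\colon F(Y)\to F(X)$ on the second basis by
$$f_!\,e_W=\nu(W\to fW)\,e_{fW}.\tag{4}$$
We set $\nu=0$ on surjections of non-principal objects, so that (4) holds for all $W$.

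Since $\nu$ is multiplicative, $(gf)_!=g_!f_!$. Since $\nu$ is $1$ on isomorphisms, $f_!$ is extension by zero when $f$ is monic.

Let $g\colon X'\to X$ be any map, and let $f'$ and $g'$ be the projections of $Y'=Y\times_XX'$ to $X'$ and $Y$. We claim that
$$g^*f_!=f'_!\,g'^*.\tag{5}$$
Given a principal $W\subset Y$, put $W'=g'^{-1}W$ and $V=g^{-1}(fW)$. Then $W'\to V$ is a base change of the surjection $W\to fW$. The two sides of (5) send $e_W$ to $\nu(W\to fW)\,e_V$ and $\nu(W'\to V)\,e_V$. The coefficients agree if $V$ is principal, and otherwise $e_V=0$. This proves (5).

### 4.2. The measure

Let $f\colon Y\to X$ be a surjection of principal objects. If $X'\subsetneq X$, then $f^{-1}X'\ne Y$, so $\delta_Y$ vanishes on $A_1(f^{-1}X')$. By (5), $f_!\delta_Y$ vanishes on $A_1(X')$. Therefore
$$f_!\,\delta_Y=\mu(f)\,\delta_X\tag{6}$$
for a unique $\mu(f)\in k$. This is the definition of $\mu$.

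It is $1$ on isomorphisms, and it is multiplicative because $(gf)_!=g_!f_!$. By Theorem A(b), each map of transitive objects of $\mathcal C$ is isomorphic to some $B(f)$, with $f$ unique up to isomorphism. So $\mu$ is defined on all such maps.

Now let $f\colon Y\to X$ be arbitrary and let $W\subset Y$ be principal. Factoring $f|_W$ through $fW$ gives
$$f_!\,\delta_W=\mu(W\to fW)\,\delta_{fW}.\tag{7}$$

To prove additivity, take $f$ and $g$ in (5) to be surjections of principal objects. By (1), $g'^*\delta_Y$ is the sum of the $\delta_W$ with $W\subset Y'$ and $g'W=Y$. Apply (5) to $\delta_Y$ and compare the coefficients of $\delta_{X'}$, using (7). The result is
$$\mu(f)=\sum_W\mu(W\to X'),$$
summed over the $W\subset Y'$ that surject onto both $Y$ and $X'$. The corresponding sets $B(W)$ are exactly the orbits of $B(Y)\times_{B(X)}B(X')$. So $\mu$ is a measure, and (7) says that $f_!$ is its push-forward $f_*$.

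### 4.3. The equivalence

Define $\Phi[X]=\mathrm{Vec}_{A_1(X)}$ and $\Phi[R]=e_R$. On each Hom space, $\Phi$ sends a basis to a basis. For principal $R\subset Y\times X$ and $S\subset Z\times Y$, equation (4) gives
$$e_S\circ e_R=(p_{13})_!\,e_{S\times_YR}=\nu(S\times_YR\to S\circ R)\,e_{S\circ R}.$$
This is Knop's composition law.

Since $A_1$ preserves finite limits, $\Phi$ takes products of objects to products, products of relations to Kronecker products, and graphs to graphs. It therefore preserves identities, tensor products and all the constraints. So $\Phi\colon\mathbb T^0(\mathcal E;\nu)\to\operatorname{Perm}(\mathcal C;\mu)$ is a fully faithful tensor functor.

Every object of the target is a finite sum of objects $\mathrm{Vec}_{B(X)}$, and $\mathrm{Vec}_{B(X)}$ is a summand of $\Phi[X]$. Hence $\Phi$ induces an equivalence of additive Karoubi envelopes. ∎

## 5. Agreement with Snowden's constructions

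These remarks are not used in the proofs.

**The monoid.** If $\mathcal E$ has countably many objects, choose the sets $\mathcal E_n$ finite. Hom sets in $\mathcal E$ are finite, since a morphism is determined by its graph, so every $P_n^\lambda$ lies in $\mathcal E$. By Proposition 2, $\Omega_\lambda$ is then the universal homogeneous tower used in [S1], and $M$, $A$ and $B$ are Snowden's.

**The measure.** Let $\mathrm m$ be the Möbius function of the lattice of subobjects of $Y$. Substituting $\delta_Y=\sum_W\mathrm m(W,Y)\,e_W$ in (6) gives
$$\mu(f)=\sum_{fW=X}\mathrm m(W,Y)\,\nu(W\to X).$$
This is the measure of [S1, §6.4], which is Knop's invariant $\omega_f$.

**Its domain.** The "measure on $\mathfrak G$" of [S1, Theorem 1.3] is, in the body of that paper, a measure on $\mathcal C$, as it is here. Over a general ring it need not extend to all transitive smooth sets. For example, for the opposite of the category of finite sets and $k=\mathbf Z[t]$, the set of unordered pairs would need measure $t(t-1)/2$. If $\mathbf Q\subset k$ and every transitive smooth set has a finite cover in $\mathcal C$, the measure does extend [HS1, §4.2(d)]. Lemma 5 supplies these covers when $\mathcal E$ is exact.

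## References

[B] M. Barr, *Representation of categories*, J. Pure Appl. Algebra 41 (1986), 113–137.

[FM] J. Flake and P. Mader, *Abelian envelopes and quantum groups in Knop's interpolation categories*, arXiv:2611.33152.

[HS1] N. Harman and A. Snowden, *Oligomorphic groups and tensor categories*, arXiv:2204.04526.

[HS2] N. Harman and A. Snowden, *Pre-Galois categories and Fraïssé's theorem*, arXiv:2301.13784.

[IS] T. Irwin and S. Solecki, *Projective Fraïssé limits and the pseudo-arc*, Trans. Amer. Math. Soc. 358 (2006), 3077–3096.

[KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.

[K1] F. Knop, *Tensor envelopes of regular categories*, Adv. Math. 214 (2007), 571–617.

[K2] F. Knop, *The subobject decomposition in enveloping tensor categories*, arXiv:2103.08686.

[S1] A. Snowden, *Regular categories, oligomorphic monoids, and tensor categories*, arXiv:2403.16267.

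[S2] A. Snowden, *Measures on partial orders*, arXiv:2609.02021.
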